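\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Real}{Re}

\title{Holomorphic Witten instanton complexes on K\"ahler spaces with arbitrary singularities and fixed point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

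\begin{document}
\maketitle

\begin{abstract}
We construct holomorphic Witten instanton complexes for Hamiltonian circle actions on singular K\"ahler spaces without using a local model at the fixed points. On each weight space, the deformed Dolbeault Laplacian has finitely many exponentially small eigenvalues, counted by intrinsic local cohomology groups, and the rest of its spectrum is bounded below by a power of the deformation parameter. We compute all the exponential rates. This strengthens a theorem of Jayasinghe and removes its assumptions of isolated fixed points, product tangent cones, conformally totally geodesic metrics and the Witt condition. For the minimal domain the result holds on every compact K\"ahler space. At holomorphically conic fixed points we obtain the spectral gap of the harmonic oscillator, and we show by example that in general no fixed power can serve as the lower bound.
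\end{abstract}

\tableofcontents

\section{Introduction}

The formula of Atiyah and Bott \cite{AB} writes the equivariant index of a Dolbeault complex as a sum over fixed points. Witten \cite{W1,W2} saw that more is true for a Hamiltonian circle action on a K\"ahler manifold. Conjugating $\db$ by the exponential of the Hamiltonian localizes the complex in each degree, and this yields holomorphic Morse inequalities. They were proved for smooth manifolds by Mathai and Wu \cite{MW} and by Wu and Zhang \cite{WZ}.

The first singular version is due to Jayasinghe \cite[Theorem 1.2]{J}, who constructed an instanton complex on stratified pseudomanifolds with K\"ahler wedge metrics. There the fixed points are isolated, each tangent cone is the product of an attracting and an expanding cone, the metric is locally conformally totally geodesic, and the Witt condition holds. The eigenvalues in the complex are bounded by $\eps^{f^+}$ for some $f^+<1/2$, where $\eps\to\infty$ is the deformation parameter.

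In this article we remove these four assumptions and replace the bound by exact exponential rates. To do so we use the local cohomology of the space itself, which can be smaller than that of its tangent cones. Subsection \ref{overview} states the results, Subsection \ref{summary} outlines the construction, and Subsection \ref{related} discusses earlier work.

\subsection{Overview of results and techniques}\label{overview}

Let $M$ be a K\"ahler manifold of complex dimension $n$, not necessarily complete. In applications it is the regular part of a compact singular space. Let the circle act by holomorphic isometries, with generator $V$ and non-constant Hamiltonian $h$, where $h$ and $dh$ are bounded. Let $E$ be an equivariant Hermitian holomorphic vector bundle. We fix an eigenvalue $\mu$ of $\sqrt{-1}L_V$ and write $H=\bigoplus_q L^2_\mu\Omega^{0,q}(M;E)$ for its eigenspace. All constants may depend on $\mu$.

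Let $\mathcal P=(H,\D,P)$ be a Hilbert complex, where $P$ is a closed realization of $\db$ with domain $\D$. We assume that $\D$ is \textit{\textbf{local}}, that is, preserved by multiplication by bounded invariant Lipschitz functions. The minimal and maximal domains and the domains $\D_\alpha$ of \cite{J} are local. Put
\[
P_\eps=e^{-\eps h}Pe^{\eps h},\qquad \Delta_\eps=P_\eps P_\eps^*+P_\eps^*P_\eps,\qquad Q_\eps(u)=\|P_\eps u\|^2+\|P_\eps^*u\|^2 .
\]
We use two inequalities.
\begin{enumerate}
\item[(B)] (Bochner) There is $C_0\ge0$ such that for all $\eps>0$ and $u\in\D\cap\D(P^*)$,
\[Q_\eps(u)\ge \eps^2\big\||\db h|u\big\|^2-2C_0\eps\|u\|^2 .\]
\item[(L)] (\L ojasiewicz) There are $\gamma>0$ and a finite set $\mathcal C=\{c_1<\dots<c_m\}$ such that $|\db h|^2\ge\gamma\dist(h,\mathcal C)$.
\end{enumerate}
Both hold in the setting of \cite{J}. The first follows from Proposition 4.2 there, and the second from the normal form in Definition 2.12 there. We verify them independently for the spaces in Theorem \ref{spaces}. Enlarging $\mathcal C$, we assume $c_1\le h\le c_m$, and we put $\ell_0=\min_i(c_{i+1}-c_i)$.

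Choose $\tau_0<c_1<\tau_1<\dots<c_m<\tau_m$, and let $\F_i$ be the subcomplex of forms in $\D$ that vanish on $\{h<\tau_{i-1}\}$. Thus $\D=\F_1\supset\dots\supset\F_{m+1}=0$. The \textit{\textbf{local cohomology groups}} are
\[\HH_i^q=H^q(\F_i/\F_{i+1}).\]
They do not depend on the $\tau_i$. They split over the components of the fixed point set at level $c_i$, and each summand is computed in an arbitrarily small neighbourhood of its component (Proposition \ref{localize}).

Suppose these groups are finite dimensional. The cohomology groups $H^q(\D/\F_{i+1})$ of the sublevel sets $\{h<\tau_i\}$, with their restriction maps, then decompose into interval modules, called \textit{\textbf{bars}} of degree $q$. A bar that occupies the indices $i,\dots,j-1$ with $j\le m$ is \textit{finite}, of length $c_j-c_i$. The other bars have infinite length, and their number is $\dim H^q(\mathcal P)$. The following is our main theorem.

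\begin{theorem}[holomorphic Witten instanton complex]\label{main}
Assume \textup{(B)} and \textup{(L)}, and put $N=5+16C_0/\gamma$ and $I_\eps=[0,\eps^Ne^{-2\ell_0\eps}]$. For all sufficiently large $\eps$ the following hold.
\begin{enumerate}
\item If the local cohomology groups are finite dimensional, then the spectrum of $\Delta_\eps$ is contained in $I_\eps\cup[\eps^{-N},\infty)$. The spectral subspace $\mathrm F^q_\eps$ of $I_\eps$ in degree $q$ has dimension $\sum_i\dim\HH_i^q$, and
\[0\longrightarrow \mathrm F^0_\eps\xrightarrow{P_\eps}\mathrm F^1_\eps\xrightarrow{P_\eps}\cdots\xrightarrow{P_\eps}\mathrm F^n_\eps\longrightarrow0\]
is a subcomplex of $(\D,P_\eps)$ whose inclusion is a quasi-isomorphism.
\item In that case the non-zero eigenvalues on $\mathrm F^q_\eps$ are in bijection with the finite bars of degrees $q$ and $q-1$. The eigenvalue $\lambda$ attached to a bar of length $\ell$ satisfies
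\[\eps^{-N}e^{-2\ell\eps}\le\lambda\le\eps^Ne^{-2\ell\eps}.\]
\item If some local cohomology group is infinite dimensional, then $\Delta_\eps$ has essential spectrum in $I_\eps$. In particular, the local groups are finite dimensional whenever $\Delta_0$ has discrete spectrum.
\end{enumerate}
\end{theorem}

Part 3 says that the finiteness assumption in part 1 is necessary for a finite dimensional instanton complex to exist.

\begin{corollary}[holomorphic Morse inequalities]\label{morse}
In the setting of part 1, let $n_q$ be the number of finite bars of degree $q$. Then
\[\sum_{i,q}b^q\dim\HH^q_i=\sum_qb^q\dim H^q(\mathcal P)+(1+b)\sum_qn_qb^q .\]
\end{corollary}

The next theorem gives two classes of spaces to which these results apply. The terms are defined in Section \ref{background}.

\begin{theorem}\label{spaces}
In each of the following cases \textup{(B)} and \textup{(L)} hold and the local cohomology groups are finite dimensional. There is no restriction on the fixed point set.
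\begin{enumerate}
\item $M$ is the regular part of a compact pseudomanifold with a K\"ahler wedge metric and a tame action. The domain of the complex is the minimal domain, the maximal domain or some $\D_\alpha$, and $\Delta_0$ has discrete spectrum.
\item $M$ is the regular part of a compact K\"ahler space $X$ with arbitrary singularities, for instance a projective variety with the Fubini--Study metric. The complex is the minimal complex of $(0,\cdot)$-forms, or the maximal complex of $(n,\cdot)$-forms, with values in an equivariant holomorphic vector bundle on $X$.
\end{enumerate}
\end{theorem}

One would like to replace $\eps^{-N}$ by $c\eps$ when the fixed points are isolated, as in the smooth case. This is possible when the complex structure and the bundle are those of a cone near each fixed point. The metric need only be quasi-isometric to the conic one, and the cone need not be a product.

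\begin{theorem}[optimal gap]\label{conic}
Assume \textup{(B)}. Suppose that the fixed points $a$ are finite in number and holomorphically conic (Definition \ref{defconic}), and that the model Laplacians $\Delta_{a,1}$ are Fredholm. Then there is $c>0$ such that, for large $\eps$, the spectrum of $\Delta_\eps$ is contained in $I_\eps\cup[c\eps,\infty)$ and
\[\dim\mathrm F^q_\eps=\sum_i\dim\HH^q_i=\sum_a\dim\ker\Delta^q_{a,1}.\]
\end{theorem}

Without the conic assumption both conclusions fail, even for totally geodesic metrics.

\begin{theorem}[sharpness]\label{sharp}
For every integer $k\ge1$ there is an example with the following properties. It has one conic point, a totally geodesic K\"ahler wedge metric, isolated fixed points, and a bundle whose metric and connection are smooth on the resolution. In weight $0$ and degree $0$, all local cohomology groups vanish but the cohomology of the tangent cone does not. The lowest eigenvalue of $\Delta_\eps$ in this weight and degree lies in $[\eps^{-N},C\eps^{-k}]$ for large $\eps$.
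\end{theorem}

So the exponent $N$ cannot be chosen independently of the data. In the setting of \cite{J}, our complex is a spectral subcomplex of the one constructed there, with acyclic complement. Hence Corollary \ref{morse} implies the inequalities of \cite{J}, and Theorem \ref{sharp} shows that it can be strictly stronger. We do not determine the exact powers of $\eps$ in Theorem \ref{main}, and we do not count the eigenvalues of polynomial size.

\subsection{Summary of construction of the Witten instanton complex}\label{summary}

The deformed complex is $(\D,P)$ with the weight $e^{-\eps h}$. We replace $h$ by a step function with values in $\mathcal C$, at a cost polynomial in $\eps$. The main ingredients are the following.
\begin{enumerate}
\item Proposition \ref{transport} derives from (B) a chain map $T$ that is homotopic to the identity, moves supports as the gradient flow does in time $t$, and has norm at most $e^{C_0t}$. It is a vanishing viscosity limit of deformed heat semigroups, so nothing has to be known about the singular set.
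\item By (L), a time of order $\log\eps$ carries the level $c_i+1/\eps$ to $c_{i+1}-1/\eps$. So $T$ is a homotopy equivalence of polynomial norm between the two weighted complexes (Proposition \ref{compare}).
\item The complex with the step weight is uniformly equivalent to a finite dimensional complex with explicit singular values (Lemma \ref{finite}).
\item Homotopy equivalences of bounded norm change small singular values by bounded factors (Lemma \ref{GS}).
\end{enumerate}

\subsection{Background and related results}\label{related}

The proofs in \cite{WZ,J} follow Bismut and Lebeau \cite{BL} and compare the rescaled operator with a model at the fixed point set. Non-isolated fixed points on smooth manifolds are treated in \cite{WZ}. Wu \cite{Wu} gave a sheaf theoretic instanton complex in terms of local cohomology.

For the de Rham complex, exponential smallness goes back to Helffer and Sj\"ostrand \cite{HS}. Kirwan and Penington \cite{KP} allow degenerate critical sets on smooth manifolds, and Jayasinghe, Quan and Yu \cite{JQY} treat flat Morse--Bott functions on stratified spaces. That exponential rates are lengths of bars is the Arrhenius law of Le Peutrec, Nier and Viterbo \cite{LNV} for the de Rham complex of a smooth manifold. Part 2 of Theorem \ref{main} is a counterpart for singular Dolbeault complexes, with a polynomial error and a different proof.

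Several of our tools are borrowed. The gradient flow is used as a chain homotopy by Harvey and Lawson \cite{HL}. The Witten Laplacian is viewed as a viscous regularization of that flow by Dang and Rivi\`ere \cite{DR}. Lemma \ref{GS} is the homotopy invariance argument of Gromov and Shubin \cite{GS}, and the normal form in Lemma \ref{finite} is due to Barannikov \cite{Ba}.

\section{Background}\label{background}

\subsection{Stratified pseudomanifolds with K\"ahler structures}

We refer to \cite[\S2]{J} for pseudomanifolds, their resolutions and wedge metrics. As there, we may assume that our pseudomanifolds are topologically normal. Bundles, their metrics and connections, and the lifted actions are smooth on the resolution.

\begin{definition}
An isometric circle action on a compact pseudomanifold with a wedge metric is \textit{stratified} if the conic charts at fixed points can be chosen equivariantly. That is, each fixed point has a neighbourhood that is equivariantly bi-Lipschitz, preserving strata, to $\mathbb D^k\times C(Z)$ with the metric $dy^2+dx^2+x^2g_Z$. The action on the disc is orthogonal, and the action on $Z$ is stratified (by induction on depth).

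A stratified Hamiltonian action for a K\"ahler wedge metric is \textit{\textbf{tame}} if $\nabla^2h$ is bounded and $|d\rho(\nabla h)|\le C\rho$ for each boundary defining function $\rho$ of the resolution.
\end{definition}

These two bounds are the quantitative form of the boundedness of $\nabla V$ and the tangency of $\nabla h$, both used in \cite{J}. For a smooth action and isolated conic singularities they hold for every asymptotically $\delta$ wedge metric with $\delta>0$. Indeed, there $|V|=O(x)$, and the connection differs from the conic one by $O(x^{2\delta-1})$.

\subsection{K\"ahler spaces and Hamiltonians}

A \textit{compact K\"ahler space} is a compact reduced complex space $X$ of pure dimension, with a metric given in local embeddings by smooth strictly plurisubharmonic potentials. We consider holomorphic isometric circle actions with a Hamiltonian that is continuous on $X$. Bundles on $X$ carry smooth invariant Hermitian metrics.

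\begin{lemma}\label{loj}
Condition \textup{(L)} holds for tame actions and on compact K\"ahler spaces.
\end{lemma}

\begin{proof}
Let $F$ be the fixed point set. In both cases $|dh|=|V|$ is bounded below outside any neighbourhood of $F$, since $2\pi|V|$ is the length of the orbit.

For a stratified action we claim that $|V|\ge c\min(1,\dist(\cdot,F))$. In an equivariant chart, let $y'$ be the component of $y$ orthogonal to the fixed subspace. Then $|V|^2$ is comparable to $|y'|^2+x^2|V_Z|^2$. The distance to $F$ is at most a constant times $|y'|+x\min(1,\dist(z,F_Z))$, where $F_Z$ is the fixed set of the link. The claim follows by induction on depth and compactness.

If the action is tame, then $|dh|$ is Lipschitz and vanishes on $F$. Hence $|h(w)-h(f)|\le C\dist(w,f)^2$ for all $f\in F$, so $h$ is constant along Lipschitz paths in $F$. In a chart every fixed point is joined to the centre by a ray in $F$. Thus $h(F)$ is finite, and $\dist(h,h(F))\le C\dist(\cdot,F)^2\le C'|dh|^2$.

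On a K\"ahler space, a neighbourhood of $f\in F$ embeds equivariantly in the Zariski tangent space at $f$, on which the action is linear \cite{Ka}. Let $z'$ denote the coordinates of non-zero weight, so that $|V|\ge c|z'|$. Averaging gives an invariant potential $\phi$, and $h-h(f)$ is a constant multiple of $(JV)\phi$ near $f$. Invariance forces the $z'$-derivatives of $\phi$ to vanish on $\{z'=0\}$. So $|h-h(f)|\le C|z'|^2\le C'|dh|^2$ near $f$, and we conclude by compactness.
\end{proof}

\section{Operators and Dolbeault complexes}

\subsection{Abstract Hilbert complexes}

We use the Hodge theory of Hilbert complexes from \cite{BrL}. Let $(\E,d)$ be a complex of Hilbert spaces with bounded differential, and put
\[s^q_k(\E)=\inf_L\ \sup_{u\in L,\ \|u\|=1}\|du\|.\]
Here $L$ runs over the $k$-dimensional subspaces of $\E^q\cap\ker d^*$, and $\inf\emptyset=\infty$. Two complexes are \textit{\textbf{$A$-equivalent}}, where $A\ge1$, if there are chain maps in both directions and homotopies from both composites to the identities, all of norm at most $A$.

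\begin{lemma}\label{GS}
If $\E$ and $\E'$ are $A$-equivalent and $s_k^q(\E)<1/(2A)$, then $s_k^q(\E')\le2A^2s_k^q(\E)$.
\end{lemma}

\begin{proof}
Let $f,g$ be the chain maps, with $1-gf=d\kappa+\kappa d$. Suppose $\|du\|\le s\|u\|$ on a $k$-dimensional subspace $L\subset\ker d^*$, where $s\le1/(2A)$. For $u\in L$, let $u'$ be the orthogonal projection of $fu$ to $\ker d'^*$. Then $gu'\equiv u-\kappa du$ modulo $\overline{\ran d}$. As $u\perp\ran d$, we get $\|u\|\le A\|u'\|+\frac12\|u\|$. So $u\mapsto u'$ is injective, and $\|d'u'\|=\|fdu\|\le2A^2s\|u'\|$.
\end{proof}

\subsection{Domains and local complexes}

Let $\A$ be the algebra of real, bounded, invariant functions on $M$ with bounded gradient. For $f\in\A$ write $e_f=\db f\wedge$ and $i_f=e_f^*$. We have $P(fu)=fPu+e_fu$. By duality, $f$ preserves $\D(P^*)$ and $P^*(fu)=fP^*u-i_fu$. In particular $P_\eps=P+\eps e_h$. With $W=\frac12\nabla h$ we have
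\begin{equation}\label{anti}
Wh=|\db h|^2,\qquad \|e_fu\|^2+\|i_fu\|^2=\big\||\db f|u\big\|^2,\qquad \Real\langle(e_fi_h+i_he_f)u,u\rangle=\langle (Wf)u,u\rangle .
\end{equation}

For a positive invariant function $\rho$, let $\D_\rho$ be the graph closure of $\rho L^2\cap\D_{\max}$. The domains $\D_\alpha$ of \cite{J} are of this form, with $\rho$ a product of powers of boundary defining functions. As in \cite{J}, we consider them when they define a complex.

Give $\D$ the graph norm $|u|^2=\|u\|^2+\|Pu\|^2$, so that $P$ is bounded. Let $\Pi_i$ be the orthogonal projection onto $\F_i\ominus\F_{i+1}$. Then $P=P'+P''$, where $P'=\sum_i\Pi_iP\Pi_i$ and $P''\F_i\subset\F_{i+1}$. The complex $(\D,P')$ is the direct sum of the complexes $\F_i/\F_{i+1}$. Put
\[D_i(u)=\dist(u,\F_{i+1}),\qquad [u]_\eps^2=\sum_ie^{-2\eps c_i}|\Pi_iu|^2,\qquad \E'_\eps=(\D,P,[\cdot]_\eps).\]
Since $D_i(u)^2=\sum_{j\le i}|\Pi_ju|^2$, we have for all $\eps\ge0$
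\begin{equation}\label{step}
[u]_\eps^2\le\sum_ie^{-2\eps c_i}D_i(u)^2\le m[u]_\eps^2 .
\end{equation}
Consequently a bounded map that preserves the filtration is bounded for $[\cdot]_\eps$, with norm at most $\sqrt m$ times its original norm.

\begin{lemma}\label{finite}
Suppose that the local cohomology groups are finite dimensional. Let $\ell^q_1\ge\dots\ge\ell^q_{k_q}$ be the lengths of all bars of degree $q$, the infinite ones included. Then $\E'_\eps$ is $A$-equivalent, with $A$ independent of $\eps$, to a finite dimensional complex $\M_\eps$ such that
\[\dim\M_\eps^q=\sum_i\dim\HH_i^q=k_q+n_{q-1},\qquad
s_k^q(\M_\eps)=\begin{cases}e^{-\eps\ell^q_k},&k\le k_q,\\ \infty,&k>k_q.\end{cases}\]
\end{lemma}

\begin{proof}
The complex $(\D,P')$ has finite dimensional cohomology, hence closed range. Let $\jmath:\M\to\D$ be the inclusion of its harmonic space $\M\cong\bigoplus_i\HH_i$. Let $G$ be its Green homotopy, so that $1-\jmath\jmath^*=P'G+GP'$. The operator $P''G$ is nilpotent, so we may put $S=(1+P''G)^{-1}P''$.

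We apply the homological perturbation lemma \cite{Cr}. It says that $\partial=\jmath^*S\jmath$ is a differential on $\M$, that $\iota=\jmath-GS\jmath$ and $\pi=\jmath^*-\jmath^*SG$ are chain maps between $(\M,\partial)$ and $(\D,P)$, and that
\[\pi\iota=1,\qquad 1-\iota\pi=PG'+G'P,\qquad\text{where }G'=G-GSG .\]
All these maps are bounded and preserve the filtration, and $\partial$ strictly raises it. In particular $\M$ and $\D$ have the same bars.

By Gaussian elimination \cite{Ba}, $\M$ has a homogeneous basis adapted to the filtration that consists of pairs $(x,\partial x)$ and of unpaired cocycles. Call the largest $i$ with $x\in\F_i$ the level of $x$. A pair with levels $i<j$ contributes the class of $x$ to the cohomology of $\M/\F_{k+1}$ exactly when $i\le k<j$. So the pairs are the finite bars, and the unpaired elements are the infinite bars.

Define $\M_\eps$ by declaring the basis orthogonal and giving an element of level $i$ the norm $e^{-\eps c_i}$. Its singular values are as stated. The analogue of \eqref{step} holds for $\M_\eps$, so $\iota,\pi,G'$ are bounded uniformly in $\eps$.
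\end{proof}

\section{Witten deformation for the Dolbeault complex}

\subsection{The Bochner inequality}

For $u\in\D\cap\D(P^*)$ put $B(u)=\Real\big(\langle Pu,e_hu\rangle+\langle i_hu,P^*u\rangle\big)$. Then
\[Q_\eps(u)=Q_0(u)+2\eps B(u)+\eps^2\big\||\db h|u\big\|^2 .\]
Letting $\eps\to\infty$, we see that (B) is equivalent to
\begin{equation}\label{B}
B(u)\ge-C_0\|u\|^2 .
\end{equation}

\begin{proposition}\label{bochner}
Suppose that the gradient flow of $h$ is complete on $M$, and that $\nabla^2h$ and the endomorphism $L_V-\nabla_V$ of $E$ are bounded. Then \textup{(B)} holds for the minimal and maximal domains, and for $\D_\rho$ whenever $|W\rho|\le C\rho$.
\end{proposition}

\begin{proof}
The operator $i_h$ is contraction with $(\nabla h)^{0,1}=W\pm\frac{\sqrt{-1}}2V$, where the sign depends on the convention for $h$. As $M$ is K\"ahler, $\db i_h+i_h\db$ is the covariant derivative along this field, plus an endomorphism bounded by $C|\nabla^2h|$. On forms, $L_V-\nabla_V$ is bounded, because $|\nabla V|=|\nabla^2h|$. Hence
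\[R:=\db i_h+i_h\db\mp\tfrac{\sqrt{-1}}2L_V=\nabla_W+\Xi\]
for a bounded endomorphism $\Xi$. This operator commutes with $\db$ and with the action.

Since $W$ is complete and has bounded divergence, $e^{-sR}$ is defined by transport along the flow of $W$ and has $L^2$ norm at most $e^{C|s|}$. On $H$ put $\widetilde T_s=e^{\mp s\mu/2}e^{-sR}$ and $\widetilde K_t=\int_0^ti_h\widetilde T_s\,ds$. Then
\[1-\widetilde T_t=\db\widetilde K_t+\widetilde K_t\db\]
on smooth forms of weight $\mu$, and hence on distributions of weight $\mu$. So $\widetilde K_t$ is bounded on $\D_{\max}$ in the graph norm. It preserves smooth forms of compact support, and it preserves $\rho L^2$ if $|W\rho|\le C\rho$. It therefore preserves each of the stated domains.

For $u\in\D\cap\D(P^*)$ we obtain
\[(1-e^{Ct})\|u\|^2\le\Real\langle(1-\widetilde T_t)u,u\rangle=\Real\big(\langle\widetilde K_tu,P^*u\rangle+\langle\widetilde K_tPu,u\rangle\big).\]
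Divide by $t$ and let $t\downarrow0$. Since $\widetilde K_t/t\to i_h$ strongly, this gives \eqref{B}.
\end{proof}

The same proof applies on a K\"ahler cone to forms of bounded support.

\subsection{Transport operators}

We now show that (B) alone provides a substitute for the gradient flow. We write $\|u\|_U$ for the $L^2$ norm over a set $U$.

\begin{proposition}\label{transport}
Assume \textup{(B)} and let $t>0$. There are bounded operators $T$ and $K$ on $H$, of degrees $0$ and $-1$, which preserve $\D$ and satisfy
\[PT=TP,\qquad 1-T=PK+KP\qquad\text{on }\D.\]
They have the following property. Let $g\in\A$, and let $\nu\ge0$ be a Lipschitz function on $\mathbb R$ with $Wg\ge\nu(g)$ almost everywhere. Let $\tau(s)$ solve $\dot\tau=\nu(\tau)$. Then, with $C_1=\sup|\db h|$,
\begin{equation}\label{prop}
\|Tu\|_{\{g<\tau(t)\}}\le e^{C_0t}\|u\|_{\{g<\tau(0)\}},\qquad
\|Ku\|_{\{g<\tau(0)\}}\le C_1te^{C_0t}\|u\|_{\{g<\tau(0)\}} .
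\end{equation}
\end{proposition}

\begin{proof}
For $\eta>0$ let $A_\eta=\eta P^*+i_h$. This is $\eta$ times the adjoint of $P$ for the equivalent norm $\|e^{-h/(2\eta)}u\|$. So $L_\eta=PA_\eta+A_\eta P$ is $\eta$ times the Laplacian of $\mathcal P$ for that norm. By the spectral theorem, the operators
\[U_s=e^{-sL_\eta},\qquad K_\eta=\int_0^tA_\eta U_s\,ds\]
are bounded and preserve $\D$. They satisfy $PU_s=U_sP$ and $1-U_t=PK_\eta+K_\eta P$ on $\D$.

\textit{Step 1: an energy estimate.} Let $w_s\in\A$, for $0\le s\le t$, be a $C^1$ path in $L^\infty$ with
\[\partial_sw+Ww\ge0,\qquad |\db w|\le\Lambda .\]
Put $u_s=U_su$ and $v=e^{-w_s}u_s$. For $s>0$ the Leibniz rules give
\[\langle L_\eta u_s,e^{-2w}u_s\rangle=\big\langle(\eta P^*-\eta i_w+i_h)v,(P^*+i_w)v\big\rangle+\big\langle(P+e_w)v,(\eta P-\eta e_w+e_h)v\big\rangle .\]
By \eqref{anti}, the real part of this expression is
\[\eta Q_0(v)-\eta\big\||\db w|v\big\|^2+B(v)+\langle(Ww)v,v\rangle .\]
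Using \eqref{B} and the assumptions on $w$, we obtain
\begin{equation}\label{energy}
\tfrac12\tfrac d{ds}\|v\|^2+\eta Q_0(v)\le(C_0+\eta\Lambda^2)\|v\|^2 .
\end{equation}
In particular,
\begin{equation}\label{weighted}
\|e^{-w_s}U_su\|\le e^{(C_0+\eta\Lambda^2)s}\|e^{-w_0}u\| .
\end{equation}

\textit{Step 2: the limit.} For $w=0$, \eqref{energy} gives $\eta\int_0^tQ_0(u_s)\,ds\le\frac12e^{2C_0t}\|u\|^2$. By the Cauchy--Schwarz inequality,
\[K_\eta=\int_0^ti_hU_s\,ds+O(\sqrt\eta)\]
in operator norm. So $U_t$ and $K_\eta$ stay bounded as $\eta\to0$. Let $T$ and $K$ be their weak operator limits along a common sequence. The graph of $P$ is weakly closed, so $T$ and $K$ preserve $\D$ and satisfy the two identities. Lower semicontinuity and \eqref{weighted} give
\[\|e^{-w_t}Tu\|\le e^{C_0t}\|e^{-w_0}u\| .\]
If $w$ does not depend on $s$, they also give $\|e^{-w}Ku\|\le C_1te^{C_0t}\|e^{-w}u\|$.

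\textit{Step 3: the weights.} Let $\sigma$ be a Lipschitz constant for $\nu$, and take $w_s=Re^{2\sigma s}(g-\tau(s))_+^2$ with $R>0$. Then
\[\partial_sw+Ww=2Re^{2\sigma s}(g-\tau)_+\big(\sigma(g-\tau)-\nu(\tau)+Wg\big)\ge0 .\]
Letting $R\to\infty$ gives the first inequality in \eqref{prop} for the sets $\{g\le\tau(t)\}$ and $\{g\le\tau(0)\}$. The weight $w=R(g-\tau(0))_+^2$ gives the second inequality in the same form. Approximating $\tau(0)$ from below gives the open sublevel sets.
\end{proof}

\subsection{Localization}

Let $\D[g\ge\tau]$ be the subcomplex of forms in $\D$ that vanish on $\{g<\tau\}$.

\begin{proposition}\label{localize}
Assume \textup{(B)} and \textup{(L)}.
\begin{enumerate}
\item Let $g\in\A$ satisfy $Wg\ge0$. Suppose $Wg$ has a positive lower bound on $g^{-1}(I)$ for an open interval $I\supset[\tau,\tau']$. Then $\D[g\ge\tau]/\D[g\ge\tau']$ is acyclic. In particular, the local groups and the bars do not depend on the $\tau_i$.
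\item Let $\chi\in\A$ take values in $[0,1]$ and vanish outside $\{\tau_{i-1}<h<\tau_i\}$. Suppose that $|dh|$ has a positive lower bound on $\{\tau_{i-1}\le h\le\tau_i,\ \chi<1\}$. Then for small $\eta>0$,
\[\HH_i^q\cong H^q\big(\D[h+\eta\chi\ge c_i]\,/\,\D[h-\eta\chi\ge c_i]\big).\]
If $\chi$ is a sum of such cutoffs $\chi_a$, one near each component of the fixed point set at level $c_i$, with supports at positive distance from each other, then this complex is a direct sum of complexes of forms on those supports.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Choose $\nu$ supported in $I$ and positive on $[\tau,\tau']$, with $\nu(g)\le Wg$. For large $t$, \eqref{prop} shows that $T$ maps $\D[g\ge\tau]$ into $\D[g\ge\tau']$ and that $K$ preserves both. So $K$ contracts the quotient.

2. Put $g_\pm=h\pm\eta\chi$. Since $|dh|$ is bounded below almost everywhere on $\{d\chi\ne0\}$, we have $Wg_\pm\ge\frac12|\db h|^2$ for small $\eta$. The sublevel sets are nested, so
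\[\F_i\supset\D[g_+\ge c_i]\supset\D[g_-\ge c_i]\supset\F_{i+1} .\]
Consider a point with $\tau_{i-1}\le g_+\le c_i+\eta/2$. Either $\chi<1$ there, or $\tau_{i-1}\le h\le c_i-\eta/2$. In both cases $|dh|$ is bounded below, using (L) in the second. By (L) it is also bounded below where $g_+=h$ is slightly less than $\tau_{i-1}$. So part 1 applies to $g_+$ on $[\tau_{i-1},c_i]$, and the first of the three quotients is acyclic. Likewise it applies to $g_-$ on $[c_i,\tau_i]$, and the third quotient is acyclic. This gives the isomorphism.

Finally, choose $\widetilde\chi_a\in\A$ equal to $1$ near the support of $\chi_a$ and to $0$ near the other supports. Since $g_+=g_-$ wherever $\chi=0$, multiplication by the $\widetilde\chi_a$ defines complementary idempotent chain maps on the middle quotient.
\end{proof}

For the spaces of Theorem \ref{spaces}, $\chi$ can be supported in any neighbourhood of the fixed points at level $c_i$.

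\section{Main technical results}

\subsection{Comparison with the step weight}

Put $|u|_\eps^2=\|e^{-\eps h}u\|^2+\|e^{-\eps h}Pu\|^2$ and $\E_\eps=(\D,P,|\cdot|_\eps)$. The map $u\mapsto e^{-\eps h}u$ identifies $\E_\eps$ with $(\D,P_\eps)$ in its graph norm. The orthogonal complement of $\ran P_\eps$ in that norm is $\D\cap\ker P_\eps^*$. Hence
\begin{equation}\label{minmax}
s^q_k(\E_\eps)^2=\frac{\lambda_k^q}{1+\lambda_k^q},
\end{equation}
where $\lambda^q_k$ is the $k$-th min-max value of $\Delta_\eps$ on the forms of degree $q$ in $\ker P_\eps^*$.

\begin{proposition}\label{compare}
Assume \textup{(B)} and \textup{(L)}, and put $N_0=1+4C_0/\gamma$. For large $\eps$, the complexes $\E_\eps$ and $\E'_\eps$ are $\eps^{N_0}$-equivalent.
\end{proposition}

\begin{proof}
Write $|u|_{<\tau}^2=\|u\|^2_{\{h<\tau\}}+\|Pu\|^2_{\{h<\tau\}}$, and put $c_{m+1}=\infty$. Apply Proposition \ref{transport} with
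\[g=h,\qquad\nu=\gamma\dist(\cdot,\mathcal C),\qquad t=\tfrac2\gamma\log\big(\eps(c_m-c_1)\big).\]
For $i<m$, a solution of $\dot\tau=\nu(\tau)$ goes from $c_i+1/\eps$ to $c_{i+1}-1/\eps$ in time at most $t$. Since $T$ commutes with $P$,
\begin{equation}\label{jump}
|Tu|_{<c_{i+1}-1/\eps}\le e^{C_0t}|u|_{<c_i+1/\eps}.
\end{equation}
This also holds for $i=m$, because $h\le c_m$. Next, for large $\eps$,
\begin{equation}\label{cut}
|u|_{<c_i+1/\eps}\le D_i(u)\le C|u|_{<c_{i+1}-1/\eps}.
\end{equation}
The first inequality holds because elements of $\F_{i+1}$ vanish on $\{h<\tau_i\}$. For the second, take a fixed cutoff $\chi(h)$ equal to $1$ for $h\le\tau_i$ and supported in $\{h<\tau'\}$ with $\tau'<c_{i+1}$. Then $u-\chi(h)u\in\F_{i+1}$.

By \eqref{cut} and \eqref{jump},
\[D_i(Tu)\le Ce^{C_0t}|u|_{<c_i+1/\eps}\le Ce^{C_0t}e^{\eps c_i+1}|u|_\eps .\]
Therefore $[Tu]_\eps\le Ce^{C_0t}|u|_\eps$.

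For the other direction, $M$ is the union of the sets $\{c_i-1/\eps\le h<c_{i+1}-1/\eps\}$. On the $i$-th set, $e^{-\eps h}\le e^{1-\eps c_i}$. So \eqref{jump}, \eqref{cut} and \eqref{step} give
\[|Tu|_\eps^2\le Ce^{2C_0t}\sum_ie^{-2\eps c_i}D_i(u)^2\le C'e^{2C_0t}[u]_\eps^2 .\]

We take $T$ as the chain map in both directions. The composite $T^2$ is homotopic to the identity by $K+TK$. From \eqref{prop} and $PK=1-T-KP$ we get
\[|(K+TK)u|_{<\tau}\le C(1+t)e^{2C_0t}|u|_{<\tau}\qquad\text{for all }\tau .\]
The same bound holds for $|\cdot|_\eps$, since $|u|_\eps^2=\int_{\mathbb R}2\eps e^{-2\eps\tau}|u|_{<\tau}^2\,d\tau$. It holds for $[\cdot]_\eps$ by \eqref{step}, since $K+TK$ preserves the filtration. Finally, $C(1+t)e^{2C_0t}\le\eps^{N_0}$ for large $\eps$.
\end{proof}

\subsection{The holomorphic Witten instanton complex and Morse inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
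Suppose first that the local groups are finite dimensional. Apply Lemma \ref{GS}, in both directions, to the equivalences of Lemma \ref{finite} and Proposition \ref{compare}. This gives
\[C^{-1}\eps^{-2N_0}e^{-\eps\ell_k^q}\le s_k^q(\E_\eps)\le C\eps^{2N_0}e^{-\eps\ell_k^q}\quad(k\le k_q),\qquad s^q_{k_q+1}(\E_\eps)\ge C^{-1}\eps^{-2N_0}.\]
Note that $N=4N_0+1$. By \eqref{minmax} and the min-max principle, the spectrum of $\Delta_\eps$ on $\ker P_\eps^*$ in degree $q$, below $\eps^{-N}$, consists of exactly $k_q$ eigenvalues. Those of the infinite bars vanish. The others obey the bounds in part 2 and lie in $I_\eps$.

On $\overline{\ran P_\eps}$ in degree $q$, the operator $\Delta_\eps$ is unitarily equivalent to its restriction to $(\ker P_\eps)^\perp$ in degree $q-1$. This contributes one more eigenvalue for each finite bar of degree $q-1$. The total is $k_q+n_{q-1}=\sum_i\dim\HH_i^q$.

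The spectral projection onto $\mathrm F_\eps$ commutes with $P_\eps$. On the complement, $P_\eps^*\Delta_\eps^{-1}$ is a contracting homotopy. This proves parts 1 and 2.

Now suppose that some local group is infinite dimensional. Then $P'+P'^*$ is not Fredholm on $\D$, so $0$ is in its essential spectrum. The map $\sum_ie^{-\eps c_i}\Pi_i$ is an isometry from $\E'_\eps$ onto $(\D,|\cdot|)$. It conjugates $P$ to
\[\widetilde P=\sum_{j\ge i}e^{-\eps(c_j-c_i)}\Pi_jP\Pi_i=P'+O(e^{-\ell_0\eps}).\]
Thus $\widetilde P+\widetilde P^*$ has essential spectrum within $Ce^{-\ell_0\eps}$ of $0$. By the unitary equivalence used above, there is a degree $q$ such that $s_k^q(\E'_\eps)\le Ce^{-\ell_0\eps}$ for every $k$. Proposition \ref{compare}, Lemma \ref{GS} and \eqref{minmax} give $\lambda_k^q\in I_\eps$ for every $k$. So $I_\eps$ meets the essential spectrum.

Finally, $\Delta_0$ has discrete spectrum exactly when $\D\cap\D(P^*)$ embeds compactly in $H$. This is the form domain of every $\Delta_\eps$, so in that case no $\Delta_\eps$ has essential spectrum.
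\end{proof}

Corollary \ref{morse} is the identity $\dim\mathrm F_\eps^q=\dim H^q(\mathcal P)+n_q+n_{q-1}$.

\subsection{Conic fixed points}

Let $M$ be the regular part of a compact space, and suppose that $|dh|$ is bounded below outside any neighbourhood of a finite set of fixed points.

\begin{definition}\label{defconic}
A fixed point $a$ is \textit{\textbf{holomorphically conic}} if there are the following data.
\begin{enumerate}
\item A K\"ahler cone with radial function $r$ and a circle action. The action commutes with the dilations, and its Hamiltonian $h_a$ is homogeneous of degree $2$, with $|dh_a|$ comparable to $r$.
\item An equivariant Hermitian holomorphic bundle on the cone, to which the dilations lift unitarily, holomorphically and equivariantly. A local, dilation invariant domain for $\db$ in weight $\mu$, which satisfies (B) on forms of bounded support.
\item An equivariant biholomorphism of $\{r<1\}$ with the regular part of a neighbourhood of $a$, lifting to the bundles. It is a quasi-isometry on base and fibres, it identifies the domains on forms supported in $\{r\le1/2\}$, and $h=h(a)+h_a+O(r^{2+\delta})$ for some $\delta>0$.
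\end{enumerate}
The \textit{model Laplacian} $\Delta_{a,\eps}$ is the Laplacian of the complex on the cone obtained by closing the forms of bounded support in $L^2(e^{-2\eps h_a})$.
\end{definition}

Smooth isolated fixed points are holomorphically conic, by linearization. Dilation shows that $\Delta_{a,\eps}$ is unitarily equivalent to $\eps\Delta_{a,1}$. On the cones considered in \cite{J}, its kernel is the local cohomology used there.

\begin{proof}[Proof of Theorem \ref{conic}]
Near $a$ we have $|dh|=|V|\ge cr$ and $|h-h(a)|\le Cr^2$, so (L) holds. We work with $P$ in the weighted space $L^2(e^{-2\eps h})$. In this proof $\|\cdot\|$, $\langle\cdot,\cdot\rangle$, $P^\dagger$ and $Q$ denote its norm, inner product, adjoint and quadratic form. We use the weight $e^{-2\eps(h(a)+h_a)}$ on the model and write $\langle\cdot,\cdot\rangle_a$ for that inner product.

Put $\rho=\eps^{-1/(2+\delta)}$, so that $\eps\rho^2\to\infty$. On $\{r\le3\rho\}$ the global and model norms are uniformly equivalent. Choose cutoffs $\chi_a=\chi(r/\rho)$, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$, and $\chi_0$ with $\chi_0^2+\sum_a\chi_a^2=1$. We may take all gradients to be $O(1/\rho)$. Let $\kappa_q=\sum_a\dim\ker\Delta^q_{a,1}$.

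\textit{Step 1: at most $\kappa_q$ spectral values lie below $c\eps$.} The model has a Green homotopy $G_a$ of norm $O(\eps^{-1/2})$. Let $v$ be in the form domain, supported in $\{r\le2\rho\}$, and orthogonal in the model to $\ker\Delta_{a,\eps}$. Then $v=PG_av+G_aPv$. Let $\widetilde\chi$ equal $1$ near $\{r\le 2\rho\}$ and be supported in $\{r\le3\rho\}$. Then
\[\|v\|^2=\langle\widetilde\chi G_av,P^\dagger v\rangle+\langle\widetilde\chi G_aPv,v\rangle\le C\eps^{-1/2}\|v\|\,Q(v)^{1/2},\]
so $Q(v)\ge c\eps\|v\|^2$. For any $u$ in the form domain, (B) gives
\[Q(\chi_0u)\ge(c\eps^2\rho^2-2C_0\eps)\|\chi_0u\|^2\ge\eps\|\chi_0u\|^2 .\]
The Leibniz rules and \eqref{anti} give
\[Q(u)\ge Q(\chi_0u)+\sum_aQ(\chi_au)-C\rho^{-2}\|u\|^2 .\]
Since $\rho^{-2}=o(\eps)$, we get $Q(u)\ge c'\eps\|u\|^2$ on a subspace of codimension at most $\kappa_q$ in degree $q$. By part 3 of Theorem \ref{main}, the local groups are finite dimensional. It remains to show that $\dim\mathrm F^q_\eps\ge\kappa_q$.

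\textit{Step 2: decay in the model.} Let $\phi\in\ker\Delta_{a,1}$ and $\psi=e^{-h_a}\phi$. Let $f$ be a Lipschitz function of $r$ with bounded support. Condition (B) on the cone, applied to $f\psi$ with $\eps=1$, gives
\[\int(cr^2-2C_0)f^2|\psi|^2\le\int|\db f|^2|\psi|^2 .\]
By cutting off, this extends to $f=\min(e^r,R)$, for which $|\db f|\le f$. Letting $R\to\infty$ shows that $e^r\psi\in L^2$. After dilation, unit vectors in $\ker\Delta_{a,\eps}$ have norm $O(e^{-\sqrt\eps\rho})=O(\eps^{-\infty})$ on $\{r\ge\rho\}$.

\textit{Step 3: counting.} Suppose $\dim\mathrm F_\eps^q<\kappa_q$. Then there is a unit vector $(\phi_a)\in\bigoplus_a\ker\Delta^q_{a,\eps}$ such that $u=\sum_a\chi_a\phi_a$ is orthogonal to the instanton complex. By Theorem \ref{main},
\[u=PGu+GPu\]
for an operator $G$ with $\|G\|\le\eps^{N/2}$. Define $\Phi(v)=\sum_a\langle\chi_av,\phi_a\rangle_a$. Both $\|u\|$ and $\|\Phi\|$ are bounded uniformly in $\eps$. Each $\phi_a$ is closed and orthogonal to exact forms in the model. So Step 2 gives
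\[\Phi(u)=1+o(1),\qquad\|Pu\|=O(\eps^{-\infty}),\qquad|\Phi(Pv)|\le O(\eps^{-\infty})\|v\| .\]
But then $\Phi(u)=\Phi(PGu)+\Phi(GPu)=O(\eps^{-\infty})$, a contradiction for large $\eps$.
\end{proof}

\section{Applications: Examples and generalizations}

\subsection{Wedge spaces and K\"ahler spaces}

\begin{proof}[Proof of Theorem \ref{spaces}]
Condition (L) is Lemma \ref{loj}. For a tame action, the bound $|d\rho(\nabla h)|\le C\rho$ makes the gradient flow complete on $M$. So Proposition \ref{bochner} gives (B), and part 3 of Theorem \ref{main} gives finiteness. This proves case 1.

On a compact K\"ahler space, $\nabla h=\pm JV$ generates a one-parameter group of automorphisms of $X$, and these preserve $M$. In local embeddings both $\nabla h$ and the metric $g$ extend smoothly, so $2\nabla^2h=L_{\nabla h}g$ is bounded. The endomorphism $L_V-\nabla_V$ is bounded on a bundle $E_0$ defined on $X$. It is bounded on the canonical bundle $K_M$, where it is a trace of $\nabla V$. So (B) holds. It remains to prove finiteness.

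\textit{The maximal complex with $E=K_M\otimes E_0$.} We use the following theorem of Ruppenthal \cite[\S\S2.2, 3]{Ru}, which extends work of Pardon and Stern \cite{PS}. On a Hermitian complex space of pure dimension $n$, consider the sheaves of $(n,q)$-forms $u$ such that $u$ and $\db u$ are locally $L^2$ up to the singular set. They form a fine resolution of the coherent sheaf $\mathcal K_X$, the direct image of the canonical sheaf of a desingularization. Twisting by $E_0$ gives a fine resolution $\mathcal L^\cdot$ of $\mathcal K_X\otimes E_0$.

By the long exact sequences, it suffices to show that each complex $\D/\F_{i+1}$ has finite dimensional cohomology. We adapt the Cartan--Serre argument. Choose $\tau'\in(\tau_i,c_{i+1})$ and put $X'=\{h<\tau'\}\subset X$. Take a locally finite Stein cover of $X'$, and let $\check Z^q$ be the Fr\'echet space of \v Cech $q$-cocycles of $\mathcal K_X\otimes E_0$. A smooth partition of unity $(\varphi_j)$ defines
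\[\theta(z)=\pm\sum\varphi_{j_0}\,\db\varphi_{j_1}\wedge\dots\wedge\db\varphi_{j_q}\otimes z_{j_0\dots j_q}\in\mathcal L^q(X').\]
By Leray's theorem, $\theta$ induces an isomorphism on cohomology.

Let $\Pi_\mu$ be the projection to weight $\mu$. Let $\chi$ be a cutoff in $h$, equal to $1$ for $h\le\tau_i$ and supported in $X'$. Let $Z^q$ be the Hilbert space of $q$-cocycles of $\D/\F_{i+1}$. Then $z\mapsto\chi\Pi_\mu\theta(z)$ maps $\check Z^q$ to $Z^q$. This map is compact by Montel's theorem. Indeed, it involves finitely many holomorphic sections restricted to compact sets, and so does its differential $\db\chi\wedge\Pi_\mu\theta(z)$.

By part 1 of Proposition \ref{localize}, every class of $\D/\F_{i+1}$ is represented by some $u\in\D$ that is closed on $X'$. Write $u=\theta(z)+\db v$ on $X'$. Then
\[u\equiv\chi\Pi_\mu\theta(z)+P(\chi\Pi_\mu v)\pmod{\F_{i+1}} .\]
So the sum of $P$ and a compact map is a surjection from $(\D/\F_{i+1})^{q-1}\oplus\check Z^q$ onto $Z^q$. Schwartz's theorem \cite[Appendix B]{GR} says that a compact perturbation of a surjection of Fr\'echet spaces has closed range of finite codimension. Hence the range of $P$ has finite codimension in $Z^q$.

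\textit{The minimal complex with $E=E_0$.} The conjugate linear Hodge star intertwines its Laplacian $\Delta_\eps$ with the deformed Laplacian of the maximal complex for $K_M\otimes E_0^*$, the reversed action and the Hamiltonian $-h$. By the previous case, the essential spectrum of the latter is bounded below by a power of $\eps$. Part 3 of Theorem \ref{main} now gives finiteness.
\end{proof}

\subsection{Examples}

\begin{example}[a hyperbolic conifold point]
Let $X=\{Y_1Y_4=Y_2Y_3\}\subset\mathbb{CP}^4$, with the Fubini--Study metric and the minimal domain. Let the circle act on $[Y_0:\dots:Y_4]$ with weights $(0,1,2,-2,-1)$. There are five fixed points. At the singular one the Hamiltonian has a saddle, while the tangent cone has an isolated singularity and is not a product. So \cite{J} does not apply.

In the chart $Y_0=1$ the space is a cone, and all five points are holomorphically conic. The model Laplacians have discrete spectrum: the form domain embeds compactly on bounded sets \cite{Le}, and (B) makes the potential confining. Thus Theorems \ref{main} and \ref{conic} both apply.
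\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $o$ be the origin of an affine chart $(z_1,z_2)$ of $\mathbb{CP}^2$. Regard $o$ as a conic point with link $S^3$, and let $M=\mathbb{CP}^2\setminus\{o\}$. Use the Fubini--Study metric and the action $(z_1,z_2)\mapsto(e^{\sqrt{-1}\theta}z_1,e^{2\sqrt{-1}\theta}z_2)$. It has three fixed points. With suitable normalization and orientation its Hamiltonian is
\[h=\frac{|z_1|^2+2|z_2|^2}{1+|z|^2}.\]

Let $E$ be the trivial holomorphic bundle of rank two. Lift the action so that the map $(f_1,f_2)\mapsto z_1f_1+z_2f_2$, from sections to functions, is equivariant. Near $o$ put
\[e=\frac{(\bar z_1,\bar z_2)}{|z|^2},\qquad s=\frac{(z_2,-z_1)}{|z|^{3+k}} .\]
The section $e$ is invariant, and $s$ is a weight vector. Choose an invariant Hermitian metric on $E$ for which $e,s$ are orthonormal near $o$. A direct computation gives
\[\db e=|z|^{k-1}(\bar z_2\,d\bar z_1-\bar z_1\,d\bar z_2)\otimes s,\qquad \db s=-(3+k)\,\db\log|z|\otimes s .\]
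In this frame, the diagonal part of the Chern connection is pulled back from $S^3$. The off-diagonal part is $|z|^{k+1}$ times a form pulled back from $S^3$. So the metric, the connection and the action are smooth on the real blow-up of $o$.

We use the minimal domain and $\mu=0$. Proposition \ref{bochner} gives (B), and (L) holds because $h$ is a Morse function on $\mathbb{CP}^2$. The spectrum is discrete \cite{Le}. So parts 1 and 2 of Theorem \ref{main} apply.

An element of $\HH_i^0$ is an invariant holomorphic section on the connected set $M\cap\{h<\tau_i\}$. By Hartogs' theorem its components extend over $o$. Then $z_1f_1+z_2f_2$ is a sum of monomials of positive weight, and the same holds for each term $z_jf_j$ separately. Invariance forces $f_1=f_2=0$. So $\HH^0_i=0$ for all $i$, and the spectrum in degree $0$ is bounded below by $\eps^{-N}$.

Let $\chi$ be an invariant cutoff equal to $1$ near $o$. The section $u=e^{-\eps h}\chi e$ lies in the minimal domain, since it is bounded and $o$ has real codimension four. We have $|\db e|\le C|z|^k$, and $h$ is comparable to $|z|^2$ near $o$. Hence
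\[\|P_\eps u\|^2\le C\eps^{-k-2},\qquad\|u\|^2\ge c\eps^{-2}.\]
The lowest eigenvalue is therefore at most $C\eps^{-k}$.

On the tangent cone the off-diagonal part of the connection scales away. There $e$ is an invariant holomorphic section, square integrable for the weight $e^{-2(|z_1|^2+2|z_2|^2)}$. So the cohomology of the tangent cone in weight $0$ and degree $0$ is non-zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. F. Atiyah and R. Bott, A Lefschetz fixed point formula for elliptic complexes I, \emph{Ann. of Math.} 86 (1967).
\bibitem{Ba} S. Barannikov, The framed Morse complex and its invariants, \emph{Adv. Soviet Math.} 21 (1994).
\bibitem{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics, \emph{Publ. Math. IH\'ES} 74 (1991).
\bibitem{BrL} J. Br\"uning and M. Lesch, Hilbert complexes, \emph{J. Funct. Anal.} 108 (1992).
\bibitem{Cr} M. Crainic, On the perturbation lemma, and deformations, arXiv:math/0403266.
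\bibitem{DR} N. V. Dang and G. Rivi\`ere, Pollicott--Ruelle spectrum and Witten Laplacians, \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{GS} M. Gromov and M. Shubin, Von Neumann spectra near zero, \emph{Geom. Funct. Anal.} 1 (1991).
\bibitem{GR} R. Gunning and H. Rossi, \emph{Analytic functions of several complex variables}, Prentice-Hall, 1965.
\bibitem{HL} F. R. Harvey and H. B. Lawson, Finite volume flows and Morse theory, \emph{Ann. of Math.} 153 (2001).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Puits multiples en m\'ecanique semi-classique IV, \emph{Comm. Partial Differential Equations} 10 (1985).
\bibitem{J} G. Jayasinghe, Holomorphic Witten instanton complexes on stratified pseudomanifolds with K\"ahler wedge metrics, arXiv:2404.13481.
\bibitem{JQY} G. Jayasinghe, H. Quan and X. Yu, Witten instanton complex and Morse--Bott inequalities on stratified pseudomanifolds, arXiv:2412.12003.
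\bibitem{Ka} W. Kaup, Reelle Transformationsgruppen und invariante Metriken auf komplexen R\"aumen, \emph{Invent. Math.} 3 (1967).
\bibitem{KP} F. Kirwan and G. Penington, Morse theory without non-degeneracy, \emph{Q. J. Math.} 72 (2021).
\bibitem{LNV} D. Le Peutrec, F. Nier and C. Viterbo, Bar codes of persistent cohomology and Arrhenius law for $p$-forms, arXiv:2002.06949.
\bibitem{Le} M. Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, 1997.
\bibitem{MW} V. Mathai and S. Wu, Equivariant holomorphic Morse inequalities I: a heat kernel proof, \emph{J. Differential Geom.} 46 (1997).
\bibitem{PS} W. Pardon and M. Stern, $L^2$-$\db$-cohomology of complex projective varieties, \emph{J. Amer. Math. Soc.} 4 (1991).
\bibitem{Ru} J. Ruppenthal, $L^2$-theory for the $\db$-operator on compact complex spaces, \emph{Duke Math. J.} 163 (2014).
\bibitem{W1} E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.} 17 (1982).
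\bibitem{W2} E. Witten, Holomorphic Morse inequalities, in \emph{Algebraic and differential topology}, Teubner-Texte Math. 70, 1984.
\bibitem{Wu} S. Wu, On the instanton complex of holomorphic Morse theory, \emph{Comm. Anal. Geom.} 11 (2003).
\bibitem{WZ} S. Wu and W. Zhang, Equivariant holomorphic Morse inequalities III: non-isolated fixed points, \emph{Geom. Funct. Anal.} 8 (1998).
\end{thebibliography}

\end{document}
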